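# Complete Witnesses for Secure Compilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namjoshi and Tabajara gave sound refinement rules for showing that a program transformation preserves a hyperproperty. They asked whether there is a completeness theorem like that of Abadi and Lamport. We give a stepwise rule that strictly subsumes theirs and is sound and complete for all programs and all quantifier prefixes. We then study *finitary* witnesses, which hold finitely many prophecy counters at any time. These exist exactly when the associated game has a Borel winning strategy. For finitely branching reactive programs and safety kernels, they are complete at every alternation depth and can be chosen computable. Finally, for every prefix and every class of the Manna–Pnueli hierarchy, we decide whether finitary witnesses are complete. Wherever they are not, no sound rule with countable witnesses is complete.

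## 1. Problem and results

### 1.1 Setting

We use the model of Namjoshi and Tabajara [NT]. A *program* $P$ is a labelled transition system with an initial state, in which every state has an outgoing transition. Some letters are *inputs*. The set $\mathrm{Ex}(P)$ of *executions*, the infinite paths from the initial state, carries the prefix topology. We write $x\sim y$ if $x$ and $y$ have the same subsequence of inputs, and extend this to tuples componentwise.

We assume there are no silent steps. This loses nothing: [NT] exclude silent divergence, and preservation depends only on traces with silent steps erased, so each block $\varepsilon^*a$ can be contracted to one step.

A *property* has the form
$$\varphi=Q_1\pi_1\cdots Q_k\pi_k:\kappa,\qquad Q_j\in\{\forall,\exists\}.$$
The complement $V$ of the *kernel* $\kappa$ is the language of a nondeterministic Büchi automaton $A$, possibly infinite, that reads $k$ traces synchronously. As in the refinement theorems of [NT], there is one such automaton. For a $k$-tuple $x$ of executions, $x\in V$ means that its traces lie in $V$.

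In the *satisfaction game* on $P$, executions $x_1,\dots,x_k$ are chosen in order. The antagonist chooses at $\forall$ and the protagonist at $\exists$. The antagonist wins if $x\in V$. A strategy allows a nonempty set of moves at each position.

A transformation from a source $S$ to a target $T$ **preserves** $\varphi$ if, for every winning antagonist strategy on $T$, there is a winning antagonist strategy on $S$ such that each play following the first is $\sim$-equivalent to some play following the second [NT, Definitions 2–3].

### 1.2 Previous results

The main theorems of [NT] give three sufficient conditions for preservation.

- **Theorem 2 of [NT]**, for universal $\varphi$: a simulation $R$ from $A\times T^k$ to $A\times S^k$ that preserves inputs and acceptance at each step.
- **Theorem 5 of [NT]**, for any prefix and input-deterministic programs: such an $R$, together with an input-preserving bisimulation $B$ between $T$ and $S$.
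- **Theorem 6 of [NT]**, for any prefix: such a $B$, and an $R$ that can match a step of $A\times T^k$ over every step of $S^k$ that agrees on inputs and stays in $B$.

Completeness is left open there. Later simulation techniques for compilers, such as [RHG], address particular properties. The closest completeness results concern other problems.

- For trace inclusion, completeness was proved by Abadi and Lamport [AL] under finiteness hypotheses, and by Kesten, Piterman and Pnueli [KPP] for finite-state systems. Hesselink [H] removed the finiteness hypotheses by using variables that predict the whole future.
- For satisfaction of hyperproperties by *finite-state* systems, prophecies are complete for $\forall^*\exists^*$ (Beutner and Finkbeiner [BF]) and for all prefixes (Winter and Zimmermann [WZ]).
- Dardinier, Martinček and Müller [DMM] give a relatively complete logic with arbitrary alternation over several programs. It concerns initial and final states, rather than infinite traces.
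- Lotan, Elad, Padon and Shoham [LEPS] use *timers* to reduce single-trace temporal properties of infinite-state systems to termination.

We borrow timers from [LEPS], the layering of information from [WZ], and the ranking argument from Vardi [V]. The use of $\Pi^1_2$-hardness as an obstacle to verification goes back to Sistla [Sis].

### 1.3 New results

A *witness*, defined in §3, consists of history variables, timers, response functions, an invariant and a rank. It is checked on single steps. It is *finitary* if each configuration holds only finitely many timers. A witness describes a strategy for the player Responder in the *translation game* of §2.

**Theorem 1 (soundness and completeness).** Let $S$, $T$, $A$ and the prefix be arbitrary.

(a) The transformation preserves $\varphi$ if and only if it has a witness.

(b) Every transformation certified by one of the three rules of [NT] has a witness without timers.

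(c) If $S$, $T$ and $A$ are countable, a finitary witness exists if and only if Responder has a Borel winning strategy.

Like Hesselink's theorem, the completeness half of (a) allows a configuration to predict the whole future. The harder question is when finitary witnesses suffice, and whether another rule could do better. To state the answer we need three definitions.

*Programs.* A countable program is **tame** if its alphabet is finite, it is finitely branching, and every execution either reads infinitely many inputs or terminates. As in [NT], termination is marked by a non-input letter $\bot$, which is followed only by $\bot$. A pair $(S,T)$ is **deterministic** if both programs are tame, both have the same input sequences, and in each the input sequence determines the trace.

*Kernels.* We use the Manna–Pnueli classes [MP] of $\omega$-regular kernels: *safety* (closed), *guarantee* (open), *recurrence* ($G_\delta$), *persistence* ($F_\sigma$) and *obligation* (both $G_\delta$ and $F_\sigma$).

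*Rules.* A program is *computable* if its transition relation is decidable and, when it is finitely branching, its successor lists are computable. A **countable rule** is a $\Pi^1_1$ predicate $\mathrm{Valid}(i,w)$, where $i\in\mathbb N$ codes a computable instance and $w\in\mathbb N^{\mathbb N}$ is a certificate. This covers every rule whose certificates are countable structures subject to arithmetical and well-foundedness conditions. The certificates need not be computable.

**Theorem 2 (classification).** Fix a prefix, a row and a column of the table, and consider the corresponding instances with $A$ finite.

| kernel $\kappa$ | tame programs | deterministic pairs |
|---|---|---|
| safety | every prefix | every prefix |
| guarantee | every prefix | every prefix |
| obligation | $\exists^*\forall^*$ | $\exists^*\forall^*\exists^*$ |
| recurrence | $\exists^*\forall^*$ | $\exists^*\forall^*$ |
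| persistence | $\exists^*$ | $\exists^*\forall^*\exists^*$ |
| any $\omega$-regular | $\exists^*$ | $\exists^*\forall^*$ |

The following are equivalent.

1. The prefix has the form shown in the cell.
2. Every preserving transformation has a finitary witness.
3. Some countable rule is sound and complete on the computable instances.

If they fail, preservation is $\Pi^1_2$-hard for one fixed property.

The first row includes non-interference and constant time as formulated in [NT], and the usual formulation of generalized non-interference.

**Theorem 3 (two extensions).** Suppose the transformation preserves $\varphi$ and $A$ has finitely many states.

(a) Let $S,T$ be computable and tame, and let $\kappa$ be a safety or guarantee kernel. Then there is a finitary witness with a finite description: its layers (§3) are computable, its invariant is recursively enumerable (r.e.), and its rank is that of an r.e. well-founded relation.

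(b) Let $\varphi$ be universal and $S,T$ countable, not necessarily tame. If $S$ has only countably many executions for each input sequence, there is a finitary witness.

**Theorem 4 (sharpness).**

(a) There is a finite-state tame instance with a safety kernel for which one timer suffices, but no timer-free witness exists. The simulation of [NT] does not exist even after Abadi–Lamport history and prophecy variables are added to $T$.

(b) There is a preserving tame instance with a safety kernel such that, in every finitary witness, the number of live timers is unbounded.

(c) If either finite branching or the condition on inputs is dropped from tameness, no countable rule is sound and complete, even for $\forall\pi:\mathit{false}$.

(d) No countable rule is sound and complete for finite-state programs and $\omega$-regular $\forall\forall$ properties.

By (d), the finite-state completeness theorems of [BF, WZ] do not carry over to preservation.

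## 2. The translation game

For a program $P$, define $W^P_j\subseteq\mathrm{Ex}(P)^j$ by downward induction. Put $W_k^P=\{x:x\in V\}$. Put $x\in W^P_{j-1}$ if $(x,x_j)\in W^P_j$ for some $x_j$ when $Q_j=\forall$, or for all $x_j$ when $Q_j=\exists$. Membership depends only on traces.

From inside $W^P$, the antagonist can stay inside and the protagonist cannot leave. From outside, the protagonist can stay outside and the antagonist cannot enter.

Call $x\in\mathrm{Ex}(P)^k$ an **attack** if $x_{\le j}\in W_j^P$ for all $0\le j\le k$. Thus $P$ violates $\varphi$ exactly when it has an attack.

**Lemma 1.** The transformation preserves $\varphi$ if and only if for every attack $u$ on $T$ there is an attack $v\sim u$ on $S$.

*Proof.* Every play following a winning antagonist strategy is an attack. Otherwise the protagonist could win from a prefix outside $W^P$. If $P$ violates $\varphi$, the strategy $\xi_P$ that allows all moves staying in $W^P$ is winning, and its plays are exactly the attacks.

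Applying preservation to $\xi_T$ gives the stated condition. Conversely, assume the condition. If the antagonist has a winning strategy on $T$, then $T$ has an attack, so $S$ has one. Then $\xi_S$ matches every winning strategy on $T$. ∎

In the **translation game**, Responder proposes $v$ for a given $u$. The satisfaction game is then replayed from every prefix of $u$ and of $v$. The replays build tuples $x^i\in\mathrm{Ex}(T)^k$ and $y^i\in\mathrm{Ex}(S)^k$ for $0\le i\le k$. A *candidate run* is any infinite sequence of states of $A$; its entry $t$ is the proposed state after letter $t$.

- **Round 0.** Challenger chooses $u\in\mathrm{Ex}(T)^k$ and a candidate run $r^k$. Responder chooses $v\in\mathrm{Ex}(S)^k$. Set $x^i_j=u_j$ and $y^i_j=v_j$ for $j\le i$.
- **Round $j$, for $1\le j\le k$.** If $Q_j=\forall$, Challenger chooses $(x^i_j)_{i<j}$ and then Responder chooses $(y^i_j)_{i<j}$. If $Q_j=\exists$, Challenger chooses $(y^i_j)_{i<j}$ and then Responder chooses $(x^i_j)_{i<j}$.
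- **Round $k+1$.** Challenger chooses candidate runs $r^0,\dots,r^{k-1}$. Responder chooses candidate runs $s^0,\dots,s^k$.

Responder wins if (H) implies (G):

- **(H)** Every $r^i$ is an accepting run of $A$ on $x^i$.
- **(G)** $u\sim v$, and every $s^i$ is an accepting run of $A$ on $y^i$.

A strategy of Responder is **canonical** if it does each of the following whenever possible:

- chooses an attack $v\sim u$;
- extends each $y^i$ to a position inside $W^S$;
- extends each $x^i$ to a position outside $W^T$;
- chooses each $s^i$ to be an accepting run on $y^i$.

**Lemma 2.** If the transformation preserves $\varphi$, every canonical strategy wins. If Responder has any winning strategy, the transformation preserves $\varphi$.

*Proof.* Assume preservation and canonical play. If $u$ is not an attack, then $u_{\le i}\notin W^T_i$ for some $i$. The tuple $x^i$ stays outside $W^T$, so (H) fails. If $u$ is an attack, then $v\sim u$ is an attack by Lemma 1. Every $y^i$ stays inside $W^S$, so (G) holds.

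Conversely, fix a winning strategy and an attack $u$. Let Challenger play $u$ with an accepting run, and let $v$ be the answer. Challenger then keeps every $x^i$ inside $W^T$. For each $i$ with $v_{\le i}\notin W_i^S$, he keeps $y^i$ outside $W^S$. Finally he chooses accepting runs.

Now (H) holds, hence so does (G). Thus $u\sim v$ and every $y^i$ lies in $V$. So there is no $i$ with $v_{\le i}\notin W_i^S$, and $v$ is an attack. Apply Lemma 1. ∎

The two moves of round $\ell$ are executions of fixed systems $X_\ell$ and $Y_\ell$. These are products of copies of $S$, of $T$, and of a one-state system with a loop for each state of $A$. A strategy of Responder is therefore a family of maps
$$f_\ell:\mathrm{Ex}(X_0)\times\dots\times\mathrm{Ex}(X_\ell)\to\mathrm{Ex}(Y_\ell).$$
It is *Borel* if these maps are Borel. It is *causal* if transition $t$ of each output depends only on transitions $0,\dots,t$ of the arguments.

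**The monitor.** Fix a deterministic automaton that reads all moves synchronously and has two sets of states $F_H,F_G$ with the following property: (H) holds iff $F_H$ is visited infinitely often, and (G) holds iff $F_G$ is.

Such a monitor exists, and is countable when the instance is. Deterministic Büchi automata are closed under finite intersection, so it suffices to treat each conjunct.

- For a candidate run, check each transition, reject forever at the first error, and otherwise use the accepting states of $A$.
- For $u_j\sim v_j$, store the inputs read by one side and not yet by the other, and reject forever on a mismatch. Accept at a step if the two input counts are equal or their minimum has just grown. This happens infinitely often exactly when the two input sequences have the same length, finite or infinite.

## 3. The rule

A *timer* has a value in $\mathbb N\cup\{\infty\}$ and predicts the number of steps until some event.

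There is one **layer** for each round $\ell$. It has four variables, in this order: a transition $e$ of $X_\ell$, a history variable $h$, a valuation $\tau$ of timers, and a transition $d$ of $Y_\ell$. The layer's *view* $\sigma$ consists of $e$ and all variables of earlier layers. The layer is specified by the following data.

- A domain for $h$, a start value $h_*$, and an update function $\mathrm{upd}(h,\sigma)$.
- A set $J$ of timers with a well-founded strict partial order $<$.
- Sets $L(h)\subseteq J$ of *live* timers, with $L(h_*)=\emptyset$ and $L(h)\subseteq L(\mathrm{upd}(h,\sigma))$. The domain of $\tau$ is $L(h)$.
- For each $j\in J$, an *event* $E_j(h,\tau_{<j})$. This is a predicate of $h$ and of the live timers below $j$.
- A response function $\mathrm{resp}(d,\sigma,h,\tau)$, which always returns a transition of $Y_\ell$ starting where $d$ ends.

A *configuration* $c$ gives values to the variables of all layers and to the monitor state $m$. In the start configuration $c_*$, each $h$ is $h_*$, each $e$ and $d$ is a dummy transition ending at the initial state, and $m$ is initial.

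There is a **step** $c\to c'$ if, in every layer:

1. $e'$ starts where $e$ ends;
2. $h'=\mathrm{upd}(h,\sigma')$;
3. for $j\in L(h')$, we have $\tau'_j=0$ iff $E_j(h',\tau'_{<j})$;
4. for $j\in L(h)$ with $\tau_j>0$, we have $\tau'_j=\tau_j-1$, where $\infty-1=\infty$;
5. $d'=\mathrm{resp}(d,\sigma',h',\tau')$;

and $m'$ is the monitor's successor of $m$ on the transitions $e',d'$ of all layers.

**Definition.** A **witness** consists of layers, a set $\mathrm{Inv}$ of configurations, and an ordinal-valued function $\rho$ on $\mathrm{Inv}$. We require $c_*\in\mathrm{Inv}$ and, for every step $c\to c'$ with $c\in\mathrm{Inv}$:

- $c'\in\mathrm{Inv}$;
- if $m'\notin F_G$, then $\rho(c')\le\rho(c)$;
- if $m'\in F_H\setminus F_G$, then $\rho(c')<\rho(c)$.

Layers and witnesses are **finitary** if every $L(h)$ is finite.

No separate proof is needed that the predictions can come true. The next lemma shows that the order on timers ensures this.

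## 4. Proof of Theorem 1

**Lemma 3.** Fix layers. For every sequence of moves of Challenger there is exactly one infinite path $c_*\to c_0\to c_1\to\cdots$ whose $e$-components are those moves. Its $d$-components define a strategy of Responder. On this path, a timer $j$ that is live at time $t$ has value
$$\tau_j(t)=\min\{n\ge0:E_j\text{ holds at time }t+n\},\qquad \min\emptyset=\infty. \tag{1}$$

*Proof.* We argue by induction on the layer. Its stream of views determines the stream of $h$, and hence when each timer is live.

Next use well-founded induction on $j$. The timers below $j$ determine when $E_j$ holds, and (1) satisfies conditions 3 and 4. It is the only solution. A finite value $n$ first reaches $0$ after exactly $n$ steps. The value $\infty$ persists, and so excludes all later occurrences of the event.

Finally, condition 5 determines the stream of $d$, which is an execution of $Y_\ell$. Everything in layer $\ell$ depends only on Challenger's moves in rounds $0,\dots,\ell$. ∎

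**Lemma 4.** Layers extend to a witness if and only if their strategy wins.

*Proof.* By Lemma 3, the infinite paths from $c_*$ correspond exactly to the plays following the strategy.

Suppose $\mathrm{Inv}$ and $\rho$ exist. On a play satisfying (H) but not (G), the rank eventually never increases and decreases infinitely often. This is impossible.

Conversely, suppose the strategy wins. Let $\mathrm{Inv}$ be the set of reachable configurations. On it, put $c''\prec c$ if there is a nonempty path from $c$ to $c''$ that avoids $F_G$ after $c$ and ends in $F_H$. An infinite descending chain would give an infinite path from $c_*$ satisfying (H) but not (G). So $\prec$ is well-founded, and we can define
$$\rho(c)=\sup\{\rho(c'')+1:c''\prec c\}.$$
Let $c\to c'$ with $m'\notin F_G$. Then $c''\prec c'$ implies $c''\prec c$, so $\rho(c')\le\rho(c)$. If also $m'\in F_H$, then $c'\prec c$, so the inequality is strict. ∎

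**Lemma 5.**

(a) Every strategy of Responder is defined by some layers.

(b) Every causal strategy is defined by layers without timers.

(c) For a countable instance, a strategy is defined by finitary layers if and only if it is Borel.

*Proof.* To implement $f=f_\ell$, regard its argument $z$ as one sequence of tuples of transitions. Let $h$ record $z(0),\dots,z(t)$ at time $t$. It suffices to recover $f(z)(t)$ from $h$ and the correct timer values (1). On arguments where this recipe fails to give a legal transition, $\mathrm{resp}$ returns an arbitrary legal one.

Part (b) is now immediate.

For (a), take a timer for each finite sequence $w$, live from time $0$, with event "$w$ is a prefix of $h$". By (1), this timer is finite exactly when $w$ is a prefix of $z$. So the timers determine $z$ at every time.

*Part (c), from Borel strategies to finitary layers.* Number the transitions of $Y_\ell$, and let
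$$C_{n,p}=\{z:f(z)(n)\text{ has number }p\}.$$
The Borel sets are generated from cylinders by the single operation "countable union of complements". Hence there is a countable well-founded forest $J_0$, with a set $C_j$ at each node, such that:

- at a leaf, $C_j$ is empty or is the cylinder of a finite sequence $w_j$;
- at an inner node, $C_j$ is the union of the complements of its children's sets;
- each $C_{n,p}$ is the set at some root $j(n,p)$.

Let $J=J_0\cup\{o_0,o_1,\dots\}$. Order $J_0$ so that descendants lie below ancestors, and put each $o_n$ above all of $J_0$.

Enumerate $J$. At time $t$ the live timers are the first $t+1$ in the enumeration, all $o_n$ with $n\le t$, and all $j(n,p)$ with $n+p\le t$. These sets are finite, increasing, and exhaust $J$. The events are as follows.

- For a cylinder leaf: $w_j$ is a prefix of $h$. For an empty leaf: false.
- For an inner node: some live child has value $\infty$.
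- For $o_n$ at time $t\ge n$: the timer $j(n,t-n)$ is finite.

We claim that whenever $j\in J_0$ is live, $\tau_j<\infty$ iff $z\in C_j$. This is clear at leaves. At an inner node, use well-founded induction. If $z\in C_j$, some child $i$ has $z\notin C_i$. That child eventually becomes live and then always has value $\infty$, so $E_j$ holds from then on. If $z\notin C_j$, every live child is always finite, so $E_j$ never holds. The claim follows from (1).

Consequently the event of $o_n$ holds exactly at time $n+p$, where $p$ is the number of $f(z)(n)$. Thus $\tau_{o_n}(n)=p$, and at time $n$ the response is read from this timer.

*Part (c), from finitary layers to Borel strategies.* We show by induction on the layer that each variable ranges over a countable set and, at each time, is a Borel function of Challenger's moves.

This holds for the view, and therefore for $h$, which depends on finitely many views. Since each $L(h)$ is finite, $\tau$ also ranges over a countable set.

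Now use well-founded induction on $j$. The set on which $j$ is live and $E_j$ holds at time $t$ is a countable union, over the values of $h$ and of the finitely many live timers below $j$, of finite intersections of Borel sets. By (1), $\tau_j(t)$ is Borel. Hence so is $\tau(t)$, and, by induction on $t$, so is $d(t)$. ∎

Lemmas 2, 4 and 5 prove parts (a) and (c) of Theorem 1. For part (b), it suffices to obtain a causal winning strategy from each rule of [NT]. To *follow* a relation means to choose matching transitions one step at a time. If a candidate run of Challenger makes an illegal step, (H) fails and Responder continues with any causal choices.

*Theorem 2 of [NT].* Follow $R$ along $(u,r^k)$ to obtain $v$ and a run $s$. In the later rounds, play $y^i=v$ and $s^i=s$ for all $i$. Under (H), $v\sim u$ and $s$ is accepting.

*Theorems 5 and 6 of [NT].* Answer each execution of Challenger by following $B$ in the appropriate direction. Then $x^i\sim y^i$ for all $i$. In the last round, follow $R$ along $(x^i,r^i)$ to obtain $s^i$. Assume (H). For Theorem 6 we follow $R$ over the steps of $y^i$, so $s^i$ is accepting on $y^i$. For Theorem 5, $s^i$ is accepting on some $\tilde y^i\sim x^i\sim y^i$. By input-determinism, $\tilde y^i$ and $y^i$ have the same traces.

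This proves Theorem 1. ∎

## 5. When finitary witnesses exist

A *selector* for $M\subseteq Z\times Z'$ is a map $g:Z\to Z'$ such that $(z,g(z))\in M$ whenever the section $M_z$ is nonempty. The following facts are standard.

**Lemma 6.** Let $Z,Z'$ be finite products of execution spaces of finitely branching programs.

(a) Existential and universal projection along $Z'$ preserve open sets and closed sets. Existential projection preserves $F_\sigma$ sets.

(b) Every $F_\sigma$ set $M\subseteq Z\times Z'$ has a Borel selector.

(c) If $A$ has finitely many states and a countable alphabet, then $V$ is Borel, and a Borel map chooses an accepting run for each word in $V$.

*Proof.* (a) The projection map is open, and it is closed because $Z'$ is compact. Take complements and countable unions.

(b) Write $M=\bigcup_n M_n$ with $M_n$ closed. For a finite path $w$, the set
$$Z_{n,w}=\{z:(z,z')\in M_n\text{ for some }z'\text{ extending }w\}$$
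is closed. Given $z$, take the least $n$ for which $(M_n)_z$ is nonempty, and let $g(z)$ be the lexicographically least element of this closed set. Then $g(z)$ extends $w$ iff $w$ is the least path of its length with $z\in Z_{n,w}$. If there is no such $n$, let $g(z)$ be the least element of $Z'$. All these conditions are Borel.

(c) Replacing each letter by the set of state pairs it connects makes the alphabet finite. Every $\omega$-regular relation contains an $\omega$-regular graph of a function with the same domain [Sie, CG]. Apply this to the relation between words and their accepting runs. Each set "the chosen run is in state $q$ at time $t$" is then $\omega$-regular. All $\omega$-regular sets are Borel by McNaughton's theorem. ∎

For tame programs, $\sim$ is closed. Indeed, erasing all letters other than inputs and $\bot$ is a continuous map to infinite words, and $x\sim y$ iff their images agree. Recall also that open sets in these spaces are $F_\sigma$.

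### Proof of Theorem 2, (1)⇒(2)

Assume preservation. By Theorem 1(c), we need a Borel winning strategy. Runs are always chosen by Lemma 6(c), and moves not specified below are constant.

**Case 1: safety or guarantee kernel.** By Lemma 6(a), the sets $W_j^S,W_j^T$ are all open or all closed. So they and their complements are $F_\sigma$. Hence
$$M=\{(u,v):u\sim v\text{ and }v\text{ is an attack on }S\}$$
is $F_\sigma$ too. Lemma 6(b) gives a Borel canonical strategy, which wins by Lemma 2.

In every other cell, the prefix can be written $\exists^a\forall^b\exists^{k-n}$ with $n=a+b$, where either $n=k$ or $\kappa$ is $F_\sigma$. For $j>n$, the complement of $W^T_j$ is an existential projection of the $F_\sigma$ complement of $W_k^T$. Therefore:

> (†) In rounds $n+1,\dots,k$, Responder has Borel moves that keep $x^i$ outside $W^T$ whenever $i\le n$ and $x^i_{\le n}\notin W^T_n$.

**Case 2: $T$ satisfies $\varphi$.** Responder makes $x^0_{\le a}$ a fixed tuple outside $W^T_a$. Challenger's next $b$ moves leave $x^0$ outside $W^T$. Using (†), Responder obtains $x^0\notin V$, so (H) fails.

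From now on $T$ violates $\varphi$, and hence so does $S$. For $P\in\{S,T\}$ and $j\le a$, we then have $W_j^P=\mathrm{Ex}(P)^j$. The shape of the prefix gives
$$x\text{ is an attack on }P\iff x_{\le n}\in W^P_n. \tag{2}$$

**Case 3: the column of tame programs.** Here we may take $n=k$. The set $W_k^S$ is $F_\sigma$: either $V$ is $F_\sigma$, or $b=0$ and $W_k^S$ is the whole space. By projection, all $W_j^S$ are $F_\sigma$, and so is $M$.

Responder can therefore choose $v$ and extend the $y^i$ canonically by Borel maps. If (H) holds, then $u=x^k\in V$, so $u$ is an attack by (2). As in Lemma 2, (G) follows.

**Case 4: the column of deterministic pairs.** Apply Lemma 6(b) to $\sim$ in both directions. This gives Borel maps that turn an execution of either program into an equivalent execution of the other. Responder answers with these maps in rounds $0,\dots,n$, and then uses (†). In particular $u\sim v$.

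Assume (H), and let $i\le n$. Since $x^i\in V$, (†) gives $x^i_{\le n}\in W^T_n$. So $x^i$ is an attack by (2), and Lemma 1 gives an attack $y\sim x^i$ on $S$. We also have $y^i_{\le n}\sim x^i_{\le n}$. By determinism, $y^i_{\le n}$ and $y_{\le n}$ have the same traces, so $y^i_{\le n}\in W_n^S$.

For $i>n$ the same conclusion holds, because $y^i_{\le n}=y^n_{\le n}$. By (2), every $y^i$ is an attack and so lies in $V$. Thus (G) holds. ∎

### Proof of Theorem 3

(a) We make Case 1 effective. An open $\omega$-regular set is effectively open, since inclusion of a cylinder in it is decidable. The programs have computable finite successor lists and no dead ends. So, by König's lemma, both projections preserve effectively open sets and effectively closed sets. The relation $\sim$ is effectively closed.

Each set to which Case 1 applies Lemma 6(b) is therefore a computable union of effectively closed sets. Its sets $Z_{n,w}$ are uniformly effectively closed, so its selector is arithmetically definable. The run selector is arithmetical too, because automata for the sets in Lemma 6(c) can be computed from $q$ and $t$.

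By composition, in each layer one arithmetical formula in $(z,n,p)$ defines the sets $C_{n,p}$ of Lemma 5. The numerical instances of its subformulas yield a computable forest $J_0$ of finite depth. The layers built from this forest are computable. Steps are then decidable, so the set $\mathrm{Inv}$ and the relation $\prec$ of Lemma 4 are r.e.

(b) The set $\{(u,v):u\sim v,\ v\in V\}$ is Borel and has countable sections. The Lusin–Novikov theorem [K, Theorem 18.10] states that such a subset of a product of Polish spaces has a Borel projection and a Borel selector. Responder chooses $v$ with this selector, plays $y^i=v$ for all $i$, and uses Lemma 6(c) for the runs. For a universal prefix, the attacks are exactly the tuples in $V$. So this strategy wins by Lemma 1, and Theorem 1(c) applies. ∎

## 6. When no countable rule is complete

### Proof of Theorem 2, (2)⇒(3)

Take a finitary witness. Layer by layer, restrict $h$ to the values generated from $h_*$ by $\mathrm{upd}$, and restrict $J$ to the timers live at those values. Inductively there are only countably many views, history values and timer valuations. The resulting configurations are closed under steps, and their ranks form a countable well-order.

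So the witness can be coded by an element of $\mathbb N^{\mathbb N}$. All conditions on the code are arithmetical, except well-foundedness of the timer orders and of the rank order, which is $\Pi^1_1$. Finitary witnesses thus form a countable rule. It is sound by Theorem 1, and complete by assumption (2). ∎

### Proof of Theorem 2, (3)⇒(1), and hardness

The instances certified by a countable rule form a $\Sigma^1_2$ set. Since $\Pi^1_2\not\subseteq\Sigma^1_2$, it suffices to prove $\Pi^1_2$-hardness for every prefix excluded by the table.

By Kleene's normal form [R, Chapter 16], there are uniformly computable trees $U_p\subseteq\bigcup_n\{0,1\}^n\times\mathbb N^n$ for which
$$\mathrm{Tot}=\{p:\forall\alpha\in2^\omega\ \exists\beta\in\mathbb N^\omega\ \forall n\ (\alpha{\restriction}n,\beta{\restriction}n)\in U_p\}$$
is $\Pi^1_2$-complete.

The *checker* for $p$ reads two bit streams $\alpha,\gamma$. Suppose that $\gamma(t)$ is the $n$-th $1$ of $\gamma$, so that the part of $\gamma$ read so far has the form
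$$0^{\beta(0)}1\cdots0^{\beta(n-1)}1 .$$
The checker then *ticks* iff $(\alpha{\restriction}n,\beta{\restriction}n)\in U_p$. At other times it does not tick. Since $U_p$ is closed under prefixes,
$$p\in\mathrm{Tot}\iff\forall\alpha\,\exists\gamma:\text{ the checker ticks infinitely often.} \tag{3}$$

We use three computable tame programs. Each alternates forever between reading an arbitrary input $(\alpha(t),\gamma(t),\mu(t))\in\{0,1\}^3$ and emitting either *tick* or *quiet*.

- $P_{\rm all}$ always emits *tick*.
- $D_p$ emits the checker's verdict on $(\alpha,\gamma)$.
- $N_p$ does the same, but replaces $\gamma$ by a stream that it chooses nondeterministically.

The pair $(P_{\rm all},D_p)$ is deterministic. We also use three $\omega$-regular predicates.

- $\mathrm{Inf}(\pi)$: $\pi$ has infinitely many ticks. This set is $G_\delta$.
- $\mathrm{Same}(\pi,\pi')$: wherever both traces carry an input, the $\alpha$-bits agree. This set is closed.
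- $\mathrm{After}(\pi,\pi')$: either $\pi'$ has no input with $\mu=1$, or $\pi$ has a tick later than the first such input. This is the union of a closed set and an open set, so it and its complement are obligations.

In each of the three programs $\mu$ is arbitrary, so
$$\mathrm{Inf}(\pi)\iff\forall\pi':\mathrm{After}(\pi,\pi'). \tag{4}$$

Consider the following instances.

| | property | kernel class | $S$ | $T$ |
|---|---|---|---|---|
| I | $\forall\pi:\neg\mathrm{Inf}(\pi)$ | persistence | $N_p$ | $P_{\rm all}$ |
| II | $\forall\pi\exists\pi':\neg\mathrm{After}(\pi,\pi')$ | obligation | $N_p$ | $P_{\rm all}$ |
| III | $\forall\pi\exists\pi':\mathrm{Same}(\pi,\pi')\wedge\mathrm{Inf}(\pi')$ | recurrence | $P_{\rm all}$ | $D_p$ |
| IV | $\forall\pi\exists\pi'\forall\pi'':\mathrm{Same}(\pi,\pi')\wedge\mathrm{After}(\pi',\pi'')$ | obligation | $P_{\rm all}$ | $D_p$ |

In I, and by (4) also in II, the attacks are the tuples whose first component satisfies $\mathrm{Inf}$. Every tuple of $P_{\rm all}$ is an attack. By Lemma 1, preservation says that $N_p$ can tick infinitely often on every input sequence. By (3), this is equivalent to $p\in\mathrm{Tot}$.

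In III and IV, the source satisfies the property and so has no attacks. Preservation therefore says that $D_p$ satisfies the property. By (3) and (4), this is again equivalent to $p\in\mathrm{Tot}$.

Inserting quantifiers whose variables do not occur in the kernel changes none of these equivalences. The new components do not affect whether a tuple is an attack, and they can always be matched because each program reads every input sequence.

It remains to check that these instances cover all excluded prefixes.

- *Tame programs.* A prefix outside $\exists^*$ contains $\forall$, so I handles the last two rows. A prefix outside $\exists^*\forall^*$ has $\forall\exists$ as a subsequence, so II handles obligation and recurrence.
- *Deterministic pairs.* In the same way, III handles recurrence and the last row. A prefix outside $\exists^*\forall^*\exists^*$ has $\forall\exists\forall$ as a subsequence, so IV handles obligation and persistence.

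This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 4

**(a)** Take inputs $0,1$ and outputs $\mathsf a,\mathsf b,\mathsf c$. Let $T$ and $S$ be finite-state programs with trace sets
$$T:\ \mathsf c\{0,1\}^\omega,\qquad S:\ \{\mathsf a0^\omega\}\cup\mathsf b\{0,1\}^\omega .$$
The property says that no trace contains $\mathsf a$, $\mathsf c$ or $1$. Let $A$ be the two-state deterministic automaton for its negation.

Every execution of $T$ is an attack. The equivalent attack on $S$ begins with $\mathsf a$ if the input is $0^\omega$, and with $\mathsf b$ otherwise. One timer, for the event "$u$ reads $1$", decides this first letter. All remaining choices are causal, with $y^0=v$. So one timer suffices.

Now let $T'$ be any finitely branching system with finitely many initial states and the same infinite traces as $T$, with dead ends allowed. This includes $T$ and its extensions by the history and prophecy variables of [AL]. A simulation from $A\times T'$ to $A\times S$ would give a causal map sending executions of $T'$ to equivalent attacks on $S$. So would a timer-free witness, for $T'=T$.

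Choose executions $z_n$ of $T'$ with traces $\mathsf c0^n1^\omega$. By König's lemma, some execution $z$ shares each of its finite prefixes with infinitely many $z_n$. Its trace is $\mathsf c0^\omega$. A causal map sends $z$ and some $z_n$ to executions with the same first letter. But one must begin with $\mathsf a$ and the other with $\mathsf b$, a contradiction.

**(b)** Take $\varphi=\forall\pi:\mathit{false}$ with a one-state automaton, and let $T$ read bits forever. Let $\Phi_n$ be the $n$-th oracle machine.

In cycle $t$, the source reads $\alpha(t)$ and outputs a bit $\gamma(t)$ of its choice. It terminates if, for some $n\le t$, the computation $\Phi_n^\alpha(n)$ returns $\gamma(n)$ within $t$ steps using only the input read so far. This program is tame. For each $\alpha$ it can avoid termination by choosing $\gamma(n)\ne\Phi_n^\alpha(n)$ whenever the latter is defined. So preservation holds.

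Take a finitary witness, and let $\alpha\in2^\omega$ code it as in §6. Let Challenger play the execution with input $\alpha$. Suppose only finitely many timers of layer $0$ ever become live on this play.

The stream of $h$ is computable from $\alpha$. By induction along $<$, so is the stream of each timer. Indeed, its event stream is computable from $\alpha$. If the event occurs infinitely often, we compute (1) by searching. Otherwise we hard-wire a bound on its occurrences.

Hence $v$ is computable from $\alpha$, so its output stream is $\gamma=\Phi_n^\alpha$ for some $n$. Then $v$ terminates, contradicting $v\sim u$.

**(c)** Keep $\varphi$ and $T$ from (b). At stage $n$, the source reads $\alpha(n)$ and chooses $\beta(n)\in\mathbb N$. It continues if $(\alpha{\restriction}(n+1),\beta{\restriction}(n+1))\in U_p$, and terminates otherwise. Preservation holds iff the source can read every $\alpha$, that is, iff $p\in\mathrm{Tot}$.

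If $\beta(n)$ is chosen in one step, the only part of tameness that fails is finite branching. If it is chosen by a nondeterministic counting loop of output steps, the only part that fails is the condition on inputs.

**(d)** A two-tape Büchi automaton has finitely many states and transitions, and each transition is labelled by a pair of finite words. It accepts the pairs of infinite words that label accepting paths. Finkel [F] proved that, over a fixed finite alphabet $I$, deciding whether such an automaton accepts all of $I^\omega\times I^\omega$ is $\Pi^1_2$-complete.

Given such an automaton, split its transitions so that each reads at most one letter per tape, and replace empty labels by a new output letter $\#$. This gives an ordinary Büchi automaton $A'$ over $(I\cup\{\#\})^2$.

Let $I$ be the set of inputs. Let $S$ have one state, with a loop for each letter of $I\cup\{\#\}$. Let $T$ emit a new output $\mathsf c$ and then read inputs forever. Take the prefix $\forall\forall$, and let $V$ consist of $L(A')$ together with all pairs of traces that both begin with $\mathsf c$.

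Every pair of executions of $T$ is an attack, and the attacks on $S$ are the pairs in $L(A')$. By Lemma 1, preservation holds iff the two-tape automaton accepts all of $I^\omega\times I^\omega$. So preservation is $\Pi^1_2$-hard even for a fixed one-state source and a fixed two-state target. ∎
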